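\documentclass[12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Ctor}{(\C^\times)^n}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spines for rational curves via merging discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mikhalkin and Rau proved that the amoeba of a rational curve in $\Ctor$ lies
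at bounded Hausdorff distance from a rational tropical curve of the same toric
degree, with a bound depending on the degree alone. We give a short direct
proof, in which the tropical curve records how growing discs around the
punctures merge. For lines in $(\C^\times)^k$ the proof gives the bound
$\frac12\log(2k-1)$, which is within $\log 2$ of the best possible one.
\end{abstract}

\section{Introduction}

The \emph{amoeba} of a subvariety of $\Ctor$, introduced by Gelfand, Kapranov
and Zelevinsky \cite{GKZ}, is its image under the map
$\Log(z_1,\dots,z_n)=(\log|z_1|,\dots,\log|z_n|)$. By work of Passare and
Rullg\aa rd \cite{PR}, the amoeba of a hypersurface retracts onto a tropical
hypersurface, its \emph{spine}. Mikhalkin and Rau \cite{MR} found a counterpart
for rational curves in any codimension: a rational tropical curve whose distance
to the amoeba is bounded in terms of the degree. They construct it one
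coordinate at a time, by tropical modifications.

In this note we write down such a spine in one step. Send one puncture of the
curve to infinity, and let discs of a common radius grow around the others. The
way in which the discs merge is described by a tree. Every point of the curve is
reached by a disc at some moment, and this maps the curve \emph{onto} the tree.
By the triangle inequality, the image of a point determines its distances to all
finite punctures up to a bounded factor, and the theorem follows. The proof
needs no induction and no results from tropical geometry.

\section{The main statements}

We use the definitions of \cite{MR}, numbering punctures and leaves from $0$ to
$k$. A \emph{toric degree} is a sequence $\Delta=(\delta_0,\dots,\delta_k)$ of
vectors $\delta_j=(\delta_j^1,\dots,\delta_j^n)\in\Z^n$ with sum zero. The
vectors may vanish and need not span $\R^n$.

A \emph{complex rational curve} of toric degree $\Delta$ is a holomorphic map
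\[
  f=(f_1,\dots,f_n)\colon S=\CP^1\setminus\{\alpha_0,\dots,\alpha_k\}\to\Ctor
\]
whose coordinates are meromorphic at the $k+1$ distinct punctures, with
$\ord_{\alpha_j}f_\nu=-\delta_j^\nu$. We assume $k\ge1$, since otherwise $f$ is
constant.

A \emph{tropical rational curve} of toric degree $\Delta$ is a continuous map
$h\colon\Gamma\to\R^n$ of the following kind.
\begin{itemize}
\item $\Gamma$ is a finite metric tree without one-valent vertices. It has $k+1$
  \emph{leaves} $l_0,\dots,l_k$ isometric to $[0,\infty)$, and its other edges
  have finite positive length. The end of $l_j$ at infinity is denoted by $a_j$.
\item On every edge, $h$ is affine with derivative in $\Z^n$. Its derivative
  along $l_j$ towards $a_j$ is $\delta_j$.
\item At every vertex, the outgoing derivatives add up to zero
  (\emph{balancing}).
\end{itemize}

\paragraph{Tropical spines}
We equip $\R^n$ with the maximum norm, write $U_\epsilon(X)$ for the closed
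$\epsilon$-neighbourhood of $X$, and put
\[
  N(\Delta)=\max_{1\le\nu\le n}\ \sum_{j=1}^k|\delta_j^\nu|.
\]
Here is the main theorem of \cite{MR}, with a smaller constant. (For open
neighbourhoods, take any larger $\epsilon$.)

\begin{theorem}\label{thm:main}
Let $\Delta=(\delta_0,\dots,\delta_k)$ be a toric degree and let
$\epsilon=\frac12N(\Delta)\log(2k-1)$. Every complex rational curve
$f\colon S\to\Ctor$ of toric degree $\Delta$ admits a tropical rational curve
$h\colon\Gamma\to\R^n$ of toric degree $\Delta$ and a surjective map
$\phi\colon S\to\Gamma$ with
\[
  \|\Log(f(z))-h(\phi(z))\|_\infty\le\epsilon\qquad\text{for all }z\in S.
\]
In particular,
\[
  \Log(f(S))\subset U_\epsilon(h(\Gamma))
  \qquad\text{and}\qquad
  h(\Gamma)\subset U_\epsilon(\Log(f(S))).
\]
\end{theorem}

\begin{remark}
The only earlier proof we know of is the original one
\cite[Sections~3 and~4]{MR}. It treats lines by induction on the dimension, with
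four cases in the induction step. A second induction shows that the comparison
map $\phi$ covers the tropical line away from its vertices. General curves are
then lifted to lines, and the neighbourhoods of the vertices are dealt with
separately. The resulting constant is $k\,(3^{k-1}-1)\,N(\Delta)\log2$.

We keep two ideas from that proof: the use of a map $\phi$, and the fact that
$\Log\circ f$ is an affine function of the quantities $\log|z-\alpha_j|$. Both
inductions, the case analysis and the argument near the vertices are replaced by
Lemma~\ref{lem:phi}. The description of tropical limits in
\cite[Section~5]{MR} is an application of the two inclusions, and we do not
revisit it.
\end{remark}

\begin{remark}
Our ingredients are familiar in other settings. The tree is the single linkage
dendrogram of the punctures, which encodes their subdominant ultrametric, see
\cite{CM}. The same chain construction underlies Gromov's approximation of
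hyperbolic spaces by trees \cite{Gro,CMS}. Shifting a subdominant approximation
by half of its error is the method of Chepoi and Fichet \cite{CF}, interpreted
tropically by Ardila \cite{Ard}. Sorting points by the nearest root of a
polynomial is a standard device in harmonic analysis, see for instance
\cite{DW}. Finally, our formula for $h$ imitates the tropicalization of a
rational curve over a non-archimedean field, cf.\ \cite{Spe}. What we add is the
observation that the nearest puncture defines a surjection onto the dendrogram,
so that a single estimate gives both inclusions. No result of these papers is
used below.

For distance bounds in the case of hypersurfaces, see \cite{AKNR}. For the
convergence of rescaled amoebas along degenerating families of curves of any
genus, see \cite{Lan,Ich}.
\end{remark}

\paragraph{Sharpness}
Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. \emph{Lines} are the curves
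of toric degree $\Delta_k=(e_1+\dots+e_k,-e_1,\dots,-e_k)$. As $N(\Delta_k)=1$,
Theorem~\ref{thm:main} holds for them with $\epsilon=\frac12\log(2k-1)$. The
next statement, which is independent of the proof of the theorem, shows that
this exceeds the optimal constant by less than $\log2$.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$ and $f(z)=(z-1,\dots,z-k)$. If a tropical line
$h\colon\Gamma\to\R^k$ satisfies $\Log(f(S))\subset U_\epsilon(h(\Gamma))$, then
$\epsilon\ge\frac12\log(k/2)$.
\end{proposition}

\section{Spines of punctured spheres}\label{sec:spheres}

Choose a coordinate $z$ with $\alpha_0=\infty$, so that
$S=\C\setminus\{\alpha_1,\dots,\alpha_k\}$. From now on the indices $i,j$ run
through $\{1,\dots,k\}$.

\paragraph{Clusters}
For $t\in\R$, write $i\sim_t j$ if $\alpha_i$ and $\alpha_j$ are joined by a
chain of punctures whose steps have length at most $2e^t$. The classes of this
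equivalence relation are the \emph{clusters at height $t$}. They correspond to
the components of the union of the closed discs of radius $e^t$ around the
punctures. For $i\ne j$ let $t_{ij}$ be the least $t$ with $i\sim_t j$, and put
$t_{ii}=-\infty$. Then
\begin{equation}\label{eq:chain}
  2e^{t_{ij}}\le|\alpha_i-\alpha_j|\le2(k-1)e^{t_{ij}},
\end{equation}
because a single step is a chain, and a chain without repetitions has at most
$k-1$ steps.

\paragraph{The tree}
Let $\Gamma$ be the quotient of $\{1,\dots,k\}\times\R$ in which $(i,t)$ and
$(j,t)$ are identified whenever $i\sim_t j$. We write $[i,t]$ for its points and
measure length by the height $t$.

As $t$ grows, clusters can only merge. So each cluster $I$ exists during an
interval of heights and gives an edge $E_I$ of $\Gamma$. A vertex occurs where
clusters $I_1,\dots,I_r$ merge into $I=I_1\sqcup\dots\sqcup I_r$. From there,
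$E_I$ leads up and $E_{I_1},\dots,E_{I_r}$ lead down. The graph $\Gamma$ is
connected, since there is only one cluster for large $t$. It is a tree, since two
edges would lead up from the lowest point of a cycle. Its leaves are
$l_i=E_{\{i\}}$, leading down, and $l_0=E_{\{1,\dots,k\}}$, leading up. (For
$k=1$, divide $\Gamma=\R$ into two leaves at any point.)

Define continuous functions $x_j\colon\Gamma\to\R$ by
\[
  x_j([i,t])=\max\{t,t_{ij}\}.
\]
This is the first height $\ge t$ at which the cluster of $i$ contains $j$, so it
does not depend on the representative $i$. Going up along $E_I$, the function
$x_j$ has slope $1$ if $j\in I$ and slope $0$ otherwise.

\paragraph{The map onto the tree}
For $z\in S$, take a puncture $\alpha_i$ nearest to $z$ and set
\[
  \phi(z)=[\,i,\log|z-\alpha_i|\,].
\]
The choice does not matter: two punctures at distance $e^t$ from $z$ lie in the
same cluster at height $t$.

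\begin{lemma}\label{lem:phi}
The map $\phi\colon S\to\Gamma$ is surjective, and for all $z\in S$ and all $j$,
\[
  0\le\log|z-\alpha_j|-x_j(\phi(z))\le\log(2k-1).
\]
\end{lemma}

\begin{proof}
Let $\alpha_i$ be nearest to $z$, at distance $e^t$. Then $|z-\alpha_j|\ge e^t$,
and \eqref{eq:chain} gives
\begin{align*}
  2|z-\alpha_j| &\ge |z-\alpha_i|+|z-\alpha_j|\ge|\alpha_i-\alpha_j|
                 \ge 2e^{t_{ij}},\\
  |z-\alpha_j|  &\le |z-\alpha_i|+|\alpha_i-\alpha_j|\le e^t+2(k-1)e^{t_{ij}}.
\end{align*}
Hence $e^s\le|z-\alpha_j|\le(2k-1)e^s$ for $s=\max\{t,t_{ij}\}=x_j(\phi(z))$,
which is the estimate.

Now consider the point of $\Gamma$ given by a cluster $I$ at height $t$. Choose
$i\in I$ with $\re\alpha_i$ maximal and put $z=\alpha_i+e^t$. Then
\begin{align*}
  |z-\alpha_j| &\ge \re(z-\alpha_j)\ge e^t &&\text{for } j\in I,\\
  |z-\alpha_j| &\ge |\alpha_i-\alpha_j|-e^t>e^t &&\text{for } j\notin I.
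\end{align*}
So $z\in S$, the puncture $\alpha_i$ is nearest to $z$, and $\phi(z)=[i,t]$.
\end{proof}

\section{Spines of rational curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rational function is determined up to a factor by its zeros and poles, so
$f_\nu(z)=\kappa_\nu\prod_j(z-\alpha_j)^{-\delta_j^\nu}$ for some
$\kappa\in\Ctor$. Thus
\begin{equation}\label{eq:f}
  \Log(f(z))=\Log(\kappa)-\sum_{j=1}^k\log|z-\alpha_j|\;\delta_j.
\end{equation}
Take $\Gamma$, $x_j$ and $\phi$ from Section~\ref{sec:spheres}, put
$\lambda=\frac12\log(2k-1)$, and define
\begin{equation}\label{eq:h}
  h(p)=\Log(\kappa)-\sum_{j=1}^k\bigl(x_j(p)+\lambda\bigr)\,\delta_j.
\end{equation}
The upward derivative of $h$ along $E_I$ is the integer vector
$-\sum_{j\in I}\delta_j$. It is additive under disjoint unions of clusters, so
$h$ is balanced. The derivative down $l_i$ is $\delta_i$, and the derivative up
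$l_0$ is $-\delta_1-\dots-\delta_k=\delta_0$. Hence $h$ is a tropical rational
curve of toric degree $\Delta$.

By Lemma~\ref{lem:phi}, for $p=\phi(z)$ the coefficients of $\delta_j$ in
\eqref{eq:f} and \eqref{eq:h} differ by at most $\lambda$. Therefore
$\|\Log(f(z))-h(\phi(z))\|_\infty\le\lambda N(\Delta)=\epsilon$. This gives the
first inclusion and, as $\phi$ is surjective, also the second.
\end{proof}

\begin{example}
For the line $z\mapsto(z,z+1,z-2\sqrt{-1})$ pictured in \cite{MR}, we find
$t_{12}=-\log2$ and $t_{13}=t_{23}=0$. The vertices of the spine are
$(-\log2,-\log2,0)$ and $(0,0,0)$, both translated by $\lambda(1,1,1)$. Its
Hausdorff distance to the amoeba is at most $\lambda=\frac12\log5$.
\end{example}

\begin{remark}
The map $\phi$ is continuous, being continuous on each of the $k$ closed subsets
of $S$ where a given puncture is nearest. It is proper, since the points whose
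distance to the nearest puncture lies in $[e^a,e^b]$ form a compact subset of
$S$. A continuous, proper and surjective comparison map, with an exponential
constant, is also sketched in a remark in \cite[Section~3]{MR}. That map has the
further property that its fibres over interior points of edges are smooth
circles. Ours need not have it, since a ring of discs can enclose a hole.
\end{remark}

\section{Sharpness for lines}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $h=(h_1,\dots,h_k)$ and orient all edges towards $a_0$. By balancing, the
derivative of $h$ along an edge is the sum of the $e_j$ over the ends $a_j$ which
the edge separates from $a_0$. So $h_j$ has slope $1$ on the path from $a_j$ to
$a_0$, and slope $0$ on all other edges. In particular, $h_i$ is bounded below
outside $l_i$, and for $j\ne i$ the function $h_j$ has a constant value $b_{i,j}$
on $l_i$.

Let $z$ tend to the puncture $\alpha_i=i$. The $i$-th coordinate of $\Log(f(z))$
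tends to $-\infty$, so eventually all points of $h(\Gamma)$ within distance
$\epsilon$ of $\Log(f(z))$ lie on $h(l_i)$. Comparing $j$-th coordinates in the
limit, we get
\begin{equation}\label{eq:leaf}
  \bigl|\,b_{i,j}-\log|i-j|\,\bigr|\le\epsilon\qquad\text{for } i\ne j.
\end{equation}

Let $v$ be the first vertex common to all the paths from $a_1,\dots,a_k$ to
$a_0$. They do not all reach $v$ along the same edge, so for some $m<k$ the paths
from $a_m$ and $a_{m+1}$ first meet at $v$. Then $h_m$ is constant from $a_{m+1}$
to $v$, and $h_{m+1}$ is constant from $a_m$ to $v$. Since all slopes are
non-negative, \eqref{eq:leaf} yields
\begin{align*}
  \log(k-m)-\epsilon &\le b_{k,m}\le h_m(v)=b_{m+1,m}\le\epsilon,\\
  \log(m)-\epsilon   &\le b_{1,m+1}\le h_{m+1}(v)=b_{m,m+1}\le\epsilon.
\end{align*}
One of $m$ and $k-m$ is at least $k/2$, so $2\epsilon\ge\log(k/2)$.
\end{proof}

\end{document}
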